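# A one-step a priori estimate for the Monge–Ampère equation of $(n-1)$-plurisubharmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Tosatti and Weinkove that the Monge–Ampère equation for $(n-1)$-plurisubharmonic functions is solvable on every compact Kähler manifold. One application of the maximum principle, to
$$e^{-Au}\Big(\Delta u+\tfrac A2|\partial u|^2+K\Big),$$
bounds the gradient and the Laplacian together, with no prior bound on $u$. The uniform estimate follows in a few lines. The coefficient $A/2$ makes the bad terms of the Laplacian and gradient computations cancel exactly. The same function works on Hermitian manifolds.

## 1. Introduction

Let $(M,\omega)$ be a compact connected Kähler manifold of complex dimension $n\ge2$. Write $\omega=\sqrt{-1}\,g_{i\bar j}\,dz^i\wedge d\bar z^j$ and $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$. Let $\omega_h=\sqrt{-1}\,h_{i\bar j}\,dz^i\wedge d\bar z^j$ be any Hermitian metric.

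**Theorem 1** (Tosatti–Weinkove [TW17, Theorem 1.1]). *For every smooth real function $F$ on $M$ there is a unique pair $(u,b)\in C^\infty(M,\mathbb R)\times\mathbb R$ such that*
$$\Big(\omega_h+\frac1{n-1}\big((\Delta u)\omega-\sqrt{-1}\,\partial\bar\partial u\big)\Big)^n=e^{F+b}\omega^n,$$
$$\omega_h+\frac1{n-1}\big((\Delta u)\omega-\sqrt{-1}\,\partial\bar\partial u\big)>0,\qquad \sup_Mu=0 .$$

Rescaling $u$ removes the factor $1/(n-1)$, so from now on we work with
$$\omega_u=\omega_h+(\Delta u)\,\omega-\sqrt{-1}\,\partial\bar\partial u .$$

### Previous proofs

Fu, Wang and Wu introduced the equation. They solved it when $\omega$ has nonnegative orthogonal bisectional curvature [FWW]. The proof of the general case in [TW17] has three main parts:

1. a uniform estimate, from a Cherrier-type inequality and Moser iteration;
2. the estimate $\Delta u\le C(1+\sup|\partial u|^2)$, from a two-case analysis of a largest eigenvalue, following Hou–Ma–Wu [HMW];
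3. a gradient estimate, from a blow-up argument and a Liouville theorem, following Dinew–Kołodziej [DK].

This scheme was extended to Hermitian $\omega$ in [TW19]. Székelyhidi [Sz] extended it to general concave equations, using the Alexandrov–Bakelman–Pucci principle for part 1. Gradient terms are treated in [STW, GN]. George, Guan and Qiu [GGQ] prove direct estimates for related operators, under a rank condition that excludes this equation.

Recently Chu–Liu [CL], for Hessian equations, and Guo–Song [GS], for a class containing this equation, removed the Liouville theorem. Guo and Song obtain the gradient bound from a prior uniform estimate, a stability theorem proved with an auxiliary complex Monge–Ampère equation, compactness, and a comparison estimate. Part 2 is then taken from [Sz]. Their alternative Hessian estimate requires the admissible cone to lie in $\Gamma_2$, which fails here for $n\ge3$.

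### What is new

We replace all three parts by a direct proof of one inequality.

**Proposition 2.** *Let $u$ be smooth, with $\omega_u>0$ and $\omega_u^n=e^f\omega^n$, where $\|f\|_{C^2}\le N$. There are constants $A\ge2$ and $C_*$, depending only on $(M,\omega,\omega_h)$ and $N$, such that*
$$\operatorname{tr}_\omega\omega_u+|\partial u|^2\le C_*\,e^{A(u-\inf_Mu)} .$$

The remark closing Section 4 of [TW17] asks whether the trace can be bounded directly in terms of $u$ in this way. Our proof shows that it can. It uses only differentiation of the equation and the Cauchy–Schwarz inequality. It needs no largest eigenvalue, case distinction, integral estimate, auxiliary nonlinear equation or blow-up, and it treats all $n\ge2$ at once.

Several ingredients have classical models. Lemma 3 adapts the Aubin–Yau computation [A, Y]. The square in Lemma 4 is a form of the device in Błocki's gradient estimate [B]; see also [PS]. Bounding a sum of the Laplacian and the squared gradient is a Bernstein-type technique, used for example in [Ch]. Estimates with the factor $e^{A(u-\inf u)}$ are used to bound $u$ in [TW10]. The new point is that the two computations produce *the same* uncontrolled term, with opposite signs.

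### What is quoted

We use standard linear elliptic theory [GT] and the implicit function theorem. As in the earlier proofs, once the equation is known to be uniformly elliptic we also use the Evans–Krylov theorem. We need it in the following textbook form [CC, Theorems 6.6 and 8.1].

**Evans–Krylov theorem.** *Let $a_\beta^{rs}$ and $c_\beta$ be families of functions on the unit ball of $\mathbb R^d$ with $C^1$ norms at most $R$. Suppose the matrices $(a^{rs}_\beta)$ are symmetric with eigenvalues in $[R^{-1},R]$. If $v\in C^2$ satisfies $|v|\le R$ and*
$$\inf_\beta\Big(\sum_{r,s}a_\beta^{rs}\partial_r\partial_sv+c_\beta\Big)=0,$$
*then $\|v\|_{C^{2,\alpha}(B_{1/2})}\le C$, where $\alpha\in(0,1)$ and $C$ depend only on $d$ and $R$.*

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is a supplement that removes the Kähler hypothesis.

## 2. Proof of Proposition 2

### Notation

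In this section, $C$ and the constants in $O(\cdot)$ depend only on $(M,\omega,\omega_h)$ and $N$. **They do not depend on the parameters $A$ and $K$**, which are chosen at the end. Subscripts on $u$, $\Delta u$ and other functions, and extra subscripts on tensors, denote covariant derivatives for $g$, taken from left to right. All sums are written out.

The metric of $\omega_u$ is $\tilde g_{i\bar j}=h_{i\bar j}+(\Delta u)g_{i\bar j}-u_{i\bar j}$. At a given point, choose coordinates with $g_{i\bar j}=\delta_{ij}$ and $\tilde g_{i\bar j}=\mu_i\delta_{ij}$. Put
$$S=\sum_i\mu_i,\qquad \tau=\sum_i\frac1{\mu_i},\qquad \theta_i=\sum_{j\ne i}\frac1{\mu_j},\qquad \lambda_i=\Delta u-\mu_i .$$
Then
$$S=\operatorname{tr}_gh+(n-1)\Delta u,\qquad u_{i\bar j}=\lambda_i\delta_{ij}+h_{i\bar j},\qquad \sum_i\theta_i=(n-1)\tau. \tag{1}$$
Since $\prod\mu_i=e^f$, both $S$ and $\tau$ are at least $1/C$. By (1), $u_{i\bar j}=O(S)$. The Kähler commutation formulas therefore give
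$$u_{i\bar jk}=u_{k\bar ji},\qquad u_{ki\bar i}=u_{k\bar ii}+O(|\partial u|),\qquad u_{i\bar ik\bar k}=u_{k\bar ki\bar i}+O(S). \tag{2}$$

The linearization of $\log(\omega_u^n/\omega^n)$ is the elliptic operator
$$Lw=\sum_j\frac{\Delta w-w_{j\bar j}}{\mu_j}=\sum_i\theta_iw_{i\bar i}.$$
Fix $\kappa>0$ with $h\ge\kappa g$. Then
$$Lu=n-\sum_j\frac{h_{j\bar j}}{\mu_j}\le n-\kappa\tau. \tag{3}$$
Differentiating $\log(\omega_u^n/\omega^n)=f$ once and twice gives
$$\sum_i\theta_iu_{i\bar ik}=O(\tau),\qquad \sum_{i,k}\theta_iu_{i\bar ik\bar k}=\sum_{i,j,k}\frac{|\tilde g_{i\bar jk}|^2}{\mu_i\mu_j}+O(\tau), \tag{4}$$
where the error terms contain the derivatives of $f$ and $h$.

Finally, set
$$G=|\partial u|^2=\sum_i|u_i|^2,\qquad E=\sum_i\theta_i|u_i|^2,\qquad X=\sum_i\theta_i\lambda_i|u_i|^2 .$$
For a constant $A>0$ and a real function $w$, the product rule gives
$$e^{Au}L(e^{-Au}w)=\mathcal Pw-Aw\,Lu,\qquad \mathcal Pw:=Lw-2A\operatorname{Re}\sum_i\theta_iw_iu_{\bar i}+A^2Ew. \tag{5}$$
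The operator $\mathcal P$ is linear, so we can evaluate it on $\Delta u$ and on $G$ separately.

### Two inequalities

**Lemma 3.** $\quad\mathcal P(\Delta u)\ge A^2X-A^2E-(n-1)A^2G-C\tau S.$

*Proof.* By (2) and (4),
$$L(\Delta u)=\sum_{i,j,k}\frac{|\tilde g_{i\bar jk}|^2}{\mu_i\mu_j}+O(\tau S). \tag{6}$$
Keep only the index triples $(j,j,i)$ and $(i,j,j)$, where $(i,j)$ runs over the ordered pairs with $i\ne j$. These triples are all distinct, so
$$L(\Delta u)\ge\sum_{i\ne j}\frac1{\mu_j}\left(\frac{|\tilde g_{j\bar ji}|^2}{\mu_j}+\frac{|\tilde g_{i\bar jj}|^2}{\mu_i}\right)-C\tau S .$$
For $i\ne j$, the definition of $\tilde g$ and the symmetry $u_{j\bar ji}=u_{i\bar jj}$ give
$$\zeta:=\tilde g_{j\bar ji}-\tilde g_{i\bar jj}=(\Delta u)_i+O(1). \tag{7}$$
By Cauchy–Schwarz,
$$\begin{aligned}
\frac{|\tilde g_{j\bar ji}|^2}{\mu_j}+\frac{|\tilde g_{i\bar jj}|^2}{\mu_i}
&\ge\frac{|\zeta|^2}{\mu_i+\mu_j}\ \ge\ 2A\operatorname{Re}(\zeta u_{\bar i})-A^2(\mu_i+\mu_j)|u_i|^2\\
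&\ge2A\operatorname{Re}\big((\Delta u)_iu_{\bar i}\big)-A^2(\mu_i+\mu_j+1)|u_i|^2-|\zeta-(\Delta u)_i|^2 .
\end{aligned} \tag{8}$$
The last term is bounded, by (7). Divide by $\mu_j$ and sum over $i\neq j$:
$$L(\Delta u)\ge2A\operatorname{Re}\sum_i\theta_i(\Delta u)_iu_{\bar i}-A^2\sum_i\theta_i\mu_i|u_i|^2-(n-1)A^2G-A^2E-C\tau S .$$
Insert this in the definition of $\mathcal P(\Delta u)$. The terms containing $(\Delta u)_i$ cancel, and $E\,\Delta u-\sum_i\theta_i\mu_i|u_i|^2=X$. ∎

**Lemma 4.** $\quad\mathcal PG\ge-2AX-A^2E-C\tau(1+G).$

*Proof.* We have $G_i=\sum_k(u_{ki}u_{\bar k}+u_{i\bar k}u_k)$. By the second formula in (2),
$$LG=\sum_{i,k}\theta_i\big(|u_{ki}|^2+|u_{i\bar k}|^2\big)+2\operatorname{Re}\sum_{i,k}\theta_iu_{k\bar ii}u_{\bar k}+O(\tau G). \tag{9}$$
Since $u_{k\bar ii}=u_{i\bar ik}$, the second sum is $O(\tau\sqrt G)$ by (4). In $\mathcal PG$, the terms containing $u_{ki}$ combine with $A^2EG$ to form a square:
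$$\mathcal PG=\sum_{i,k}\theta_i\big(|u_{ki}-Au_ku_i|^2+|u_{i\bar k}|^2\big)-2A\operatorname{Re}\sum_{i,k}\theta_iu_{i\bar k}u_ku_{\bar i}+O\big(\tau(1+G)\big). \tag{10}$$
Discard the first sum. By (1), the next term equals
$$-2AX-2A\operatorname{Re}\sum_{i,k}\theta_ih_{i\bar k}u_ku_{\bar i}.$$
The lemma follows from $2A|u_i|\,\big|\sum_kh_{i\bar k}u_k\big|\le A^2|u_i|^2+CG$. ∎

For $n\ge3$, a number $\lambda_i$ can be negative and of size comparable to $S$. Thus $X$ obstructs the Aubin–Yau argument for $\Delta u$ alone. It disappears from $\Delta u+\frac A2G$.

### The maximum principle

Let $A\ge2$ and $K\ge2A+\sup_M\operatorname{tr}_gh$, and put
$$W=\Delta u+\frac A2G+K .$$
By (1), $W\ge\frac S{n-1}+\frac A2G+A$. Hence
$$AG\le2W,\qquad S+A(1+G)\le nW. \tag{11}$$
Add Lemma 3, $A/2$ times Lemma 4, and the identity $\mathcal PK=KA^2E$. The terms $A^2X$ and $-A^2X$ cancel, leaving
$$\begin{aligned}
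\mathcal PW&\ge\Big(K-1-\frac A2\Big)A^2E-(n-1)A^2G-C\tau\big(S+A(1+G)\big)\\
&\ge\frac K2A^2E-2nAW-C_0\tau W,
\end{aligned}$$
where $C_0$ is independent of $A$ and $K$. By (3) and (5),
$$e^{Au}L(e^{-Au}W)\ge(\kappa A-C_0)\tau W+\frac K2A^2E-3nAW. \tag{12}$$

Now fix $A\ge2$ with $\kappa A\ge C_0+1$, and then set
$$\Lambda=e^N(3nA)^{n-1},\qquad K=6n\Lambda+2A+\sup_M\operatorname{tr}_gh .$$
Let $x_0$ be a maximum point of $e^{-Au}W$. At $x_0$, inequality (12) gives
$$\tau W+\frac K2A^2E\le3nAW. \tag{13}$$
Both terms on the left are nonnegative, and we use each once.

The first term gives $\tau\le3nA$, so every $\mu_i\ge1/(3nA)$. Since $\prod\mu_i\le e^N$, every $\mu_i\le\Lambda$. Consequently $\Delta u\le S\le n\Lambda$ and $E\ge G/\Lambda$.

The second term then gives
$$\frac A2G\le\frac{3n\Lambda}KW\le\frac W2 .$$
Thus $W\le n\Lambda+W/2+K$ at $x_0$, that is, $W(x_0)\le2(n\Lambda+K)$. By (11) and the choice of $x_0$, everywhere on $M$ we have
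$$S+G\le nW\le nW(x_0)\,e^{A(u-u(x_0))}\le2n(n\Lambda+K)\,e^{A(u-\inf_Mu)} .$$
This proves Proposition 2. ∎

## 3. Proof of Theorem 1

In Steps 1 and 2, $u$ is as in Proposition 2, with $\sup_Mu=0$. A constant is *uniform* if it depends only on $(M,\omega,\omega_h)$ and $N$.

**Step 1: the uniform estimate.** Let $m=\inf_Mu=u(p)$. By Proposition 2, the function $e^{-A(u-m)/2}$ has uniformly bounded gradient. It equals $1$ at $p$, so $u\le m+1$ on a ball of uniform radius $r>0$ about $p$.

Fix, independently of $u$, a finite cover of $M$ by smoothly bounded coordinate balls $U_\nu$ of diameter less than $r$. Let $\rho_\nu$ solve the linear Dirichlet problem
$$(n-1)\Delta\rho_\nu=\operatorname{tr}_gh\ \text{ on }M\setminus\overline{U_\nu},\qquad \rho_\nu=0\ \text{ on }\partial U_\nu .$$
Choose $\nu$ with $p\in U_\nu$, so that $u\le m+1$ on $\overline{U_\nu}$. Outside $U_\nu$ we have $(n-1)\Delta(u+\rho_\nu)=S>0$, so $u+\rho_\nu\le m+1$ there. Hence
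$$0=\sup_Mu\le m+1+\max_\nu\sup|\rho_\nu| .$$
So $u$ is uniformly bounded. Proposition 2 and the equation now give a uniform $C$ with
$$|u|+|\partial u|\le C,\qquad C^{-1}\omega\le\omega_u\le C\omega. \tag{14}$$

**Step 2: higher derivatives.** We reduce to the real theory, in the spirit of [TWWY]. For a positive Hermitian matrix $Z$, the inequality $\log t\le t-1$, applied to the eigenvalues of $BZ$, gives
$$\log\det Z=\min_{B>0}\big(\operatorname{tr}(BZ)-\log\det B-n\big).$$
The minimum is attained at $B=Z^{-1}$. On a coordinate ball, (14) confines $\tilde g^{-1}$ to a fixed compact set $\mathcal K$ of positive Hermitian matrices. Therefore $u$ solves
$$\min_{B\in\mathcal K}\Big\{\operatorname{tr}\big(B\,[(\Delta u)g-(u_{i\bar j})]\big)+\operatorname{tr}(Bh)-\log\det(Bg)-n-f\Big\}=0 .$$
For each $B$, the first term is a linear operator in the second partial derivatives of $u$. Relative to $g$, each eigenvalue of its coefficient matrix is a sum of $n-1$ eigenvalues of $Bg$. These operators are thus uniformly elliptic, and their coefficients are uniformly bounded in $C^1$.

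The Evans–Krylov theorem gives a uniform $C^{2,\alpha}$ bound on $u$. Differentiating $\log(\omega_u^n/\omega^n)=f$ and applying the Schauder estimates then bounds every $C^k$ norm of $u$ in terms of $(M,\omega,\omega_h)$ and norms of $f$.

**Step 3: uniqueness.** Put $\Phi(u)=\log(\omega_u^n/\omega^n)$ on the convex open set $\{u\in C^{2,1/2}(M):\omega_u>0\}$. We use the following fact.

$(*)$ *If $L'$ is a second order elliptic operator on $M$ with continuous coefficients and no zeroth order term, and $L'v$ equals a constant $c$, then $c=0$ and $v$ is constant.*

Indeed, evaluating at a maximum and a minimum of $v$ gives $c=0$, and then the strong maximum principle applies.

If $(u,b)$ and $(u',b')$ are two solutions, then $b-b'=\Phi(u)-\Phi(u')=L'(u-u')$. Here $L'$ is the average of the linearizations of $\Phi$ along the segment from $u'$ to $u$. By $(*)$ and the normalization, $b=b'$ and $u=u'$.

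**Step 4: existence.** Let $I$ be the set of $t\in[0,1]$ for which there are a smooth $u_t$ and a constant $b_t$ with
$$\Phi(u_t)=(1-t)\Phi(0)+tF+b_t,\qquad \omega_{u_t}>0,\qquad\sup_Mu_t=0. \tag{15}$$
The pair $(0,0)$ shows that $0\in I$.

*The set $I$ is open.* The linearization $L:C^{2,1/2}\to C^{0,1/2}$ at $u_t$ has index zero, because it is joined to the Laplace–Beltrami operator by a segment of elliptic operators. By $(*)$, its kernel is $\mathbb R$ and its range does not contain $1$. Hence $(v,c)\mapsto Lv-c$ is an isomorphism from $\{v\in C^{2,1/2}:\int_Mv\,\omega^n=0\}\times\mathbb R$ onto $C^{0,1/2}$. The implicit function theorem solves (15) for nearby $t$, after adding a constant to the solution. These solutions are smooth by Schauder theory.

*The set $I$ is closed.* At a maximum of $u_t$ we have $\omega_{u_t}\le\omega_h$, and at a minimum $\omega_{u_t}\ge\omega_h$. Thus $|b_t|\le\sup_M|F-\Phi(0)|$, and the right side of (15) is bounded in every $C^k$ independently of $t$. By Steps 1 and 2, so is $u_t$, and $\omega_{u_t}\ge C^{-1}\omega$. The Arzelà–Ascoli theorem shows that $I$ is closed.

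Therefore $1\in I$, and $\big((n-1)u_1,\,b_1\big)$ is the pair required in Theorem 1. ∎

## 4. Supplement: Hermitian background metrics

The same test function recovers the extension proved in [TW19].

**Theorem 5.** *Proposition 2 and Theorem 1 hold for every Hermitian metric $\omega$.*

*Proof.* Section 3 does not use $d\omega=0$, and Section 2 uses it only through (2). Use the Chern connection, with torsion $T^p_{ik}=\sum_qg^{p\bar q}(\partial_ig_{k\bar q}-\partial_kg_{i\bar q})$. The second formula in (2) is unchanged. The standard commutation formulas (listed in [TW19, Section 3]) replace the other two by
$$u_{i\bar jk}=u_{k\bar ji}+\sum_pT^p_{ik}u_{p\bar j},\qquad u_{i\bar ik\bar k}=u_{k\bar ki\bar i}+2\operatorname{Re}\sum_j\overline{T^j_{ik}}\,u_{i\bar jk}+O(S). \tag{16}$$
We absorb the torsion using the term $H=\sum_{i,k}\theta_i|u_{i\bar k}|^2$, which was discarded in (10).

*Changes to Lemma 4.* By (16), the second sum in (9) contributes an additional error of size at most
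$$C\sqrt G\sum_{i,p}\theta_i|u_{p\bar i}|\le\tfrac12H+C\tau G .$$
So Lemma 4 holds with $\frac12H$ added to its right side.

*Changes to Lemma 3.* Directly from the definitions of $L$ and $\theta_i$,
$$L(\Delta u)-\sum_{i,k}\theta_iu_{i\bar ik\bar k}=\sum_{i,k}\frac{u_{i\bar ik\bar k}-u_{k\bar ki\bar i}}{\mu_i}.$$
Hence (4) and (16) give
$$L(\Delta u)=\sum_{i,j,k}\frac{|\tilde g_{i\bar jk}|^2}{\mu_i\mu_j}+2\operatorname{Re}\sum_{i,j,k}\frac{\overline{T^j_{ik}}\,u_{i\bar jk}}{\mu_i}+O(\tau S).$$
Only terms with $k\ne i$ occur in the second sum. There we substitute $u_{i\bar jk}=-\tilde g_{i\bar jk}+O(1)$ if $j\ne i$, and $u_{i\bar ik}=-\tilde g_{k\bar ii}+O(S)$ if $j=i$. Define
$$Y_{iik}=\tilde g_{i\bar ik},\qquad Y_{ijk}=\tilde g_{i\bar jk}+(\delta_{jk}\mu_i-\mu_j)T^j_{ik}\quad(i\ne j).$$
Completing the squares, and using $\mu_i/\mu_j\le\tau S$, we obtain
$$L(\Delta u)=\sum_{i,j,k}\frac{|Y_{ijk}|^2}{\mu_i\mu_j}+O(\tau S).$$
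This replaces (6). For $i\ne j$, equations (1) and (16) replace (7) by
$$\zeta:=Y_{jji}-Y_{ijj}=(\Delta u)_i+(\lambda_j+\mu_j-\mu_i)T^j_{ij}+O(1).$$
Now $\lambda_j+\mu_j-\mu_i=\lambda_i=u_{i\bar i}+O(1)$; a similar cancellation of torsion terms is used in [TW19]. Hence $|\zeta-(\Delta u)_i|^2\le C(1+|u_{i\bar i}|^2)$. Applying (8) with $Y$ in place of $\nabla\tilde g$ shows that Lemma 3 holds with $C_1H$ subtracted from its right side, where $C_1$ is independent of $A$ and $K$.

The lower bound for $\mathcal PW$ therefore changes by $(A/4-C_1)H$. This is nonnegative if we also require $A\ge4C_1$. So (12) holds, and the rest of the proof is unchanged. ∎

**Remark.** The argument uses the determinant structure, so it does not replace the general theories of [Sz, GS]. Our bound on $\sup|u|$ depends on $\|F\|_{C^2}$, whereas the intermediate estimate in [TW17] depends only on $\sup|F|$. This makes no difference to Theorem 1.
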